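\documentclass[aps,prd,onecolumn,10pt,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Global dynamics of $f(Q)$ cosmology in non-flat Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the global evolution of open and closed Friedmann universes in $f(Q)$
gravity, with dust and radiation, for an arbitrary nonlinear $f$ and with no
ansatz for the connection function. For generic initial data $Q$ is strictly
monotonic. We prove that, unless $Q$ is driven to an end of the range where
$f'>0$ and $f''\neq0$, only five fates are possible: de Sitter expansion,
unbounded expansion with $H\to0$, an Einstein static state, a Big Crunch, or a
sudden singularity. Sudden singularities require open geometry, and there they
occur for an open set of data in every model. There are two types of
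nonlinearly stable de Sitter state, and an open Universe can reach them only
if the connection function and $2Qf'-f$ have the same sign. We also construct
open sets of solutions that follow curved $\Lambda$CDM uniformly from the Big
Bang to the infinite future and, in closed geometry, geodesically complete
solutions that bounce at arbitrarily high density. For the power-law model with
$n>1$ and $Q>0$ we obtain a no-hair theorem for large data, and we show that
every open solution is null incomplete.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Modifications of General Relativity are widely studied as an explanation of
cosmic acceleration and as a possible response to the observational tensions
\cite{CANTATA}. They can be based on curvature, on torsion or on non-metricity.
The third route starts from symmetric teleparallel gravity \cite{Nester} and
leads to $f(Q)$ gravity \cite{coincident,review}.

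In this theory the affine connection is a field in its own right. Homogeneity
and isotropy allow three families of connections in flat
Friedmann-Lema\^itre-Robertson-Walker (FLRW) geometry and one in non-flat
geometry, each containing a function $\gamma(t)$
\cite{Hohmann,DAmbrosio,Dimakis}. The flat families have been examined in
detail. Their connection equations have first integrals \cite{Ayuso}, a
dynamical-system formulation exists for general $f$ \cite{Dutta}, and the two
non-trivial families are prone to sudden singularities \cite{JarvPati,Guzman}.

Less is known in non-flat geometry, although spatial curvature remains of
observational interest \cite{DiValentino}. Shabani, De, Loo and Saridakis
\cite{Shabani} studied it for general $f$ with dust, under the ansatz
$\gamma\propto a$. They reported a de Sitter attractor, curvature-induced
inflationary and scaling points, and numerical examples of a thermal history.
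Paliathanasis \cite{Pal} observed that this ansatz overdetermines the equations.
He analyzed the critical points of the vacuum system with dynamical $\gamma$,
and found de Sitter space to be the only attractor in three families of models.
Related work covers self-similar solutions \cite{selfsimilar}, the
minisuperspace description \cite{mini}, scalar-non-metricity models
\cite{scalar}, and the special open branch $\gamma=\pm a$ \cite{Jensko,Nashed}.
These studies concern particular solutions and their neighborhoods, and they do
not determine where a general solution ends.

In this work we treat that global problem, for arbitrary $f$, with matter and
with a dynamical connection. We list all possible fates of the solutions along
which $Q$ stays in the regular range of the theory (Theorem~\ref{th:fates}). We
then show that the sign of the curvature decides whether de Sitter space can be
reached, even though the curvature density parameter vanishes there
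(Theorems~\ref{th:ds} and \ref{th:ss}), and we prove that complete thermal
histories exist (Theorem~\ref{th:history}). Section~\ref{sec2} collects the
field equations. Section~\ref{sec3} contains the analysis, first for general $f$
and then for the power-law model. Section~\ref{sec4} discusses the results and
their limits.

\section{Symmetric teleparallel and $f(Q)$ gravity}\label{sec2}

Consider a metric together with a flat and torsion-free connection. From
$Q_{\lambda\mu\nu}=\nabla_\lambda g_{\mu\nu}$ and its traces
$Q_\lambda=Q_{\lambda\mu}{}^{\mu}$ and $\tilde Q_\lambda=Q^{\mu}{}_{\mu\lambda}$
one forms the scalar
\begin{equation}
Q=\tfrac14\left(-Q_{\lambda\mu\nu}Q^{\lambda\mu\nu}
+2Q_{\lambda\mu\nu}Q^{\mu\lambda\nu}+Q_\lambda Q^\lambda
-2Q_\lambda\tilde Q^\lambda\right).
\end{equation}
In units $8\pi G=1$ the action is
$\int d^4x\sqrt{-g}\,[f(Q)/2+\mathcal L_M]$, where $\mathcal L_M$ does not
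contain the connection. Three combinations of $f$ will appear throughout:
\begin{equation}
F=f'(Q),\qquad V=QF-f,\qquad \Delta=2QF-f .
\end{equation}
Note that $dV=Q\,dF$ and $\Delta=QF+V$.

We take $ds^2=-dt^2+a^2h_{ij}dx^idx^j$, where $h_{ij}$ has constant curvature
$k=\pm1$. The spatial components of the homogeneous and isotropic connection are
the Christoffel symbols of $h_{ij}$, and the other non-zero components are
\begin{equation}
\Gamma^t{}_{tt}=-\frac{k+\dot\gamma}{\gamma},\qquad
\Gamma^t{}_{ij}=\gamma h_{ij},\qquad
\Gamma^i{}_{tj}=-\frac k\gamma\,\delta^i_j ,
\end{equation}
with $\gamma(t)\neq0$. With $H=\dot a/a$, the non-metricity scalar, the two
Friedmann equations and the connection equation read \cite{Dimakis,Shabani,Pal}
\begin{align}
&Q=-6H^2+\frac{6k}{a^2}
+\frac{3}{a^3}\frac{d}{dt}\left(a\gamma-\frac{ka^3}{\gamma}\right),\label{Q}\\
&3F\left(H^2+\frac k{a^2}\right)-\frac V2
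-\frac32\dot F\left(\frac\gamma{a^2}+\frac k\gamma\right)=\rho,\label{Fr1}\\
&F\left(2\dot H+3H^2+\frac k{a^2}\right)-\frac V2
+\dot F\left(2H+\frac{3k}{2\gamma}-\frac{\gamma}{2a^2}\right)=-p,\label{Fr2}\\
&\left(1+\frac{ka^2}{\gamma^2}\right)\ddot F
+\left[\left(1+\frac{3ka^2}{\gamma^2}\right)H
+\frac{2\dot\gamma}{\gamma}\right]\dot F=0.\label{conn}
\end{align}
The matter consists of dust and radiation,
\begin{equation}
\rho=\frac{\mu_m}{a^3}+\frac{\mu_r}{a^4},\qquad p=\frac{\mu_r}{3a^4},
\qquad \mu_m>0,\quad\mu_r\geq0 .
\end{equation}
We work in an open interval $I$ of values of $Q$, possibly unbounded, on which
$f$ is $C^3$, $f'>0$ and $f''\neq0$. Thus gravity is attractive, and $F$ can
replace $Q$ as a variable. Nothing else is assumed about $f$.

\section{Cosmological behavior}\label{sec3}

Hubble-normalized variables cannot follow a solution through $H=0$, so we use
different ones. Multiplied by $a\gamma^2$, Eq.~(\ref{conn}) states that
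\begin{equation}\label{J}
J=a\,(\gamma^2+ka^2)\,\dot F
\end{equation}
is constant. This is the curved analogue of the integrals used in
Ref.~\cite{Ayuso} (see also \cite{mini}). We define
\begin{equation}
\beta=\frac\gamma a,\qquad Z=a^2\left(\beta-\frac k\beta\right),\qquad
S=\frac{J}{a^4\beta}.
\end{equation}
Equations (\ref{Q})--(\ref{conn}) then become
\begin{align}
&3F\left(H^2+\frac k{a^2}\right)=\rho+\frac V2+\frac32S,\label{E1}\\
&\frac{d}{dt}(F\dot a)=\frac a6\,(V-\rho-3p)-\frac{k\dot F}{\beta},
\qquad\text{where}\quad\frac{\dot F}{\beta}=\frac{aS}{\beta^2+k},\label{E2}\\
&\dot F=\frac{J}{a^3(\beta^2+k)},\label{E3}\\
&\dot Z=\frac{a^3Q}{3}+2a\,(\dot a^2-k).\label{E4}
\end{align}
Equation (\ref{E2}) is obtained by subtracting one third of (\ref{Fr1}) from
(\ref{Fr2}). Combining it with (\ref{E1}) gives a further identity,
\begin{equation}\label{E5}
\frac{d}{dt}(Fa^2\dot a)=\frac{a^3}{2}\,(V+\rho-p)-2kFa+a^2\beta\dot F .
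\end{equation}

Since $\partial Z/\partial\beta=a^2(\beta^2+k)/\beta^2$,
Eqs.~(\ref{E2})--(\ref{E4}) form a regular autonomous system for
$(a,H,Q,\beta)$ on the domain
\begin{equation}\label{domain}
a>0,\qquad Q\in I,\qquad\beta\neq0,\qquad\beta^2+k\neq0 .
\end{equation}
They preserve (\ref{E1}), because they imply that $a^2$ times the difference of
its two sides is constant. Initial data are therefore arbitrary points of
(\ref{domain}), with $J$ fixed by (\ref{E1}). Open sets of data, and stability,
always refer to this four-dimensional space. The signs of $\beta$ and of
$\beta^2+k$ are conserved, and time reversal acts as
\begin{equation}\label{reverse}
(t,\beta,J)\to(-t,-\beta,-J).
\end{equation}

If $J=0$, then at each time either $\dot Q=0$, as in General Relativity with a
cosmological constant, or $k=-1$ and $\gamma=\pm a$, as in
Refs.~\cite{Jensko,Nashed}. From now on we consider the generic case $J\neq0$.
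By (\ref{E3}), \emph{$F$ and $Q$ are then strictly monotonic}.

Below, $C$ and $c$ denote positive constants that may change from line to line.
For both signs of $k$ the definition of $Z$ gives
\begin{equation}\label{B1}
\max\left(|\beta|,|\beta|^{-1}\right)\leq1+\frac{|Z|}{a^2},\qquad
|S|\leq|J|\left(\frac1{a^4}+\frac{|Z|}{a^6}\right).
\end{equation}
Hence, when $a$ is bounded away from zero, $Q$ lies in a compact subset of $I$
and $J$ is bounded, Eqs.~(\ref{E1}) and (\ref{E4}) imply
\begin{equation}\label{B2}
H^2\leq C\left(1+\frac{|JZ|}{a^6}\right),\qquad
|\dot Z|\leq C\left(a^3+\frac{|JZ|}{a^3}\right).
\end{equation}

\subsection{General $f(Q)$ form}

\subsubsection{Possible fates}

Let $[t_0,T)$, with $T\leq\infty$, be the maximal future interval of a solution.
Being monotonic, $Q$ has a limit $Q_*$ as $t\to T$. A star will denote limiting
values.

\begin{theorem}\label{th:fates}
For every solution with $k=\pm1$ and $J\neq0$, either $Q_*$ is an endpoint of
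$I$, or exactly one of the five cases of Table~\ref{tab1} holds.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{l@{\hskip 0.2in}c@{\hskip 0.2in}c@{\hskip 0.2in}l@{\hskip 0.2in}l}
\hline\hline
Fate & $k$ & $T$ & Behavior as $t\to T$ & Necessary condition\\[0.5ex]
\hline
de Sitter & $\pm1$ & $\infty$ & $H\to H_*=\sqrt{V_*/(6F_*)}$ & $V_*>0$\\[0.5ex]
Minkowski-like & $\pm1$ & $\infty$ & $a\to\infty$, $H\to0$ & $V_*=0$\\[0.5ex]
Einstein static & $+1$ & $\infty$ & $a\to a_*\in(0,\infty)$, $H\to0$
& $V_*=\rho_*+3p_*$\\[0.5ex]
Big Crunch & $\pm1$ & finite & $a\to0$ & \\[0.5ex]
Sudden singularity & $-1$ & finite
& $a_*\in(0,\infty)$, $H_*$ finite, $|\dot Q|\to\infty$ & $\beta_*=\pm1$\\[0.5ex]
\hline\hline
\end{tabular}
\caption{The possible fates of a non-flat Universe with $Q_*\in I$, for general
$f(Q)$. The possible origins follow by time reversal.}
\label{tab1}
\end{table}

These cases have the following physical meaning.
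\begin{itemize}
\item \textbf{de Sitter:} the gravitational coupling freezes, and the
cosmological constant $V_*/(2F_*)$ is set by the initial data.
\item \textbf{Minkowski-like and Einstein static:} both require a special value
of $Q_*$. Since $V'=Qf''$, the function $V$ has at most two zeros in $I$. In the
static case $a_*$ and $Q_*$ must satisfy both the condition in the table and
$3F_*/a_*^2=\rho_*+V_*/2$.
\item \textbf{Big Crunch:} the scale factor eventually decreases monotonically
to zero. This is the only finite-time fate of a closed Universe with $Q_*\in I$.
\item \textbf{Sudden singularity:} $|\gamma|$ reaches $a$. By (\ref{E2}),
$F\ddot a=-\dot F(\dot a-1/\beta)+O(1)$, so the Ricci scalar diverges unless
$\dot a\to\beta_*$. This is the behavior introduced by Barrow \cite{Barrow}.
\end{itemize}
In particular, a Big Rip and an endless sequence of finite-amplitude cycles are
impossible when $Q_*\in I$.

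\begin{proof}
Let $Q_*\in I$. Then $Q$, $V$, $F$ and $1/F$ are bounded, and
$\int^T|\dot F|\,dt<\infty$.

\emph{Step 1: late bounces.} We claim that $a$ has no sequence of local minima
$t_n\to T$, with bounded values $a_n=a(t_n)$, in either of these two situations:
(i) $a_n\to0$; (ii) $T=\infty$ and $V_*\leq0$. The idea is that each such bounce
would change $F$ by a fixed amount.

Suppose that the sequence exists. Since $a_n$ is bounded, we have
$\rho\geq c(1+a^{-2})$ at $t_n$, and (\ref{E1}) with $H=0$ gives $|S|\leq C\rho$.
In both situations $\rho+3p-V\geq\rho/2$ for large $n$. Then (\ref{E2}) with
$\ddot a\geq0$ gives $\rho/12\leq|S|/|\beta^2+k|$, so that $|\beta|\leq C$. Also
$|\beta|=|J|/(a^4|S|)\geq c/(a^4\rho)\geq c$. Hence $\ell=Z/a^2$ satisfies
$|\ell(t_n)|\leq L$, with $L$ independent of $n$.

As long as $a_n/2\leq a\leq2a_n$ and $|\ell|\leq L+1$, Eqs.~(\ref{B1}) and
(\ref{E1}) give $|\beta|^{\pm1}\leq L+2$ and $\dot a^2\leq C/a^2$. Therefore
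\begin{equation}
|H|\leq\frac{C}{a_n^3},\qquad
|\dot\ell|=\left|\frac{aQ}{3}+\frac{2(\dot a^2-k)}{a}-2H\ell\right|
\leq\frac{C}{a_n^3},\qquad
|\dot F|\geq\frac{c}{a_n^3}.
\end{equation}
By the first two bounds, the assumed inequalities persist for a time
$\tau a_n^3$ after $t_n$, with $\tau>0$ independent of $n$. The solution exists
during this time. This is clear in (ii), while in (i) the bound $a\geq a_n/2$
cannot hold all the way to $T$. By the third bound, $F$ changes by at least
$c\tau$ after each $t_n$. This contradicts the convergence of $F$.

\emph{Step 2: $\liminf a=0$.} By Step 1(i) there is $a_c\in(0,a(t_0))$ below
which $a$ has no local minimum. Once $a<a_c$, it is thus non-increasing, and
$a\to0$. Suppose that $T=\infty$. Then $|\dot a|+|\dot F|$ is integrable, so it
tends to zero along some sequence of times going to infinity. Along this
sequence (\ref{E3}) gives $a^3\beta^2\to\infty$, and so
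$|S|\leq Ca^{-5/2}=o(\rho)$. Equation (\ref{E1}) then gives
$\dot a^2\geq c/a\to\infty$, a contradiction. Hence $T<\infty$, which is the Big
Crunch. In the remaining steps $a$ is bounded away from zero.

\emph{Step 3: $T<\infty$.} By (\ref{B2}), $X=a^3+|Z|$ obeys $|\dot X|\leq CX$.
Thus $a$ and $Z$ are bounded, have bounded derivatives, and converge. Now
$\beta$ is a fixed root of $\beta-k/\beta=Z/a^2$, so it converges to a finite
$\beta_*\neq0$. By (\ref{E1}) $H^2$ converges, and by continuity so does $H$. If
$\beta_*^2+k\neq0$, the limit point lies in (\ref{domain}) and the solution can
be continued, contrary to maximality. Hence $k=-1$ and $\beta_*=\pm1$, and
$|\dot Q|=|\dot F/f''|\to\infty$ by (\ref{E3}).

\emph{Step 4: $T=\infty$ and $a$ bounded.} Here $|\dot Z|\leq C(1+|Z|)$. If $Z$
were bounded along a sequence $t_n\to\infty$, then $Z$ and $\beta$ would be
uniformly bounded on the intervals $[t_n,t_n+1]$, and $F$ would change by a
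fixed amount on each of them. Hence $|Z|\to\infty$, which means that $\beta\to0$
or $|\beta|\to\infty$. The first option gives $|\dot F|\geq c$ and is excluded.
Thus $S\to0$, $\dot F/\beta\to0$, and
\begin{equation}
\frac{d}{dt}(F\dot a)=\frac a6\,g(a)+o(1),\qquad g(a)=V_*-\rho-3p,
\end{equation}
where $g$ is strictly increasing. If $V_*\leq0$ then $F\dot a\to-\infty$, which
is impossible. So $V_*>0$, and $g$ has a single zero $a_*$.

Fix $\varepsilon>0$. At late times $d(F\dot a)/dt\geq c$ in the region
$a\geq a_*+\varepsilon$. If $\dot a\geq0$ at such a time, then $a$ grows without
bound. The solution can therefore neither remain in this region nor re-enter it.
The same holds for the region $a\leq a_*-\varepsilon$, where $\dot a\leq0$ would
drive $a$ to zero. Hence $a\to a_*$. Since $\dot a$ is uniformly continuous, it
follows that $\dot a\to0$. The limit of (\ref{E1}) is
$3kF_*/a_*^2=\rho_*+V_*/2>0$, so $k=+1$.

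\emph{Step 5: $T=\infty$ and $a$ unbounded.} Let $\lambda=V_*/(6F_*)$ and
$D=H^2-\lambda$. Fix $\varepsilon>0$, and consider times at which
$|D|\geq\varepsilon$ and both $t$ and $a$ are large. Equation (\ref{E1}) gives
$S=2FD+o(1)$, so that $\beta=O(a^{-4})$ and $\dot F=O(a^{-3})$. Dividing
(\ref{E2}) by $Fa$, we find $\dot H=-3D+o(1)(1+|D|+|H|)$. Since
$1+|H|\leq C|D|$, with $C$ depending on $\varepsilon$, we conclude that
\begin{equation}\label{riccati}
\dot H/D\leq-2\qquad\text{if $|D|\geq\varepsilon$ and $t$, $a$ are large enough.}
\end{equation}

We first show that $a\to\infty$. If $\lambda>0$, then (\ref{riccati}) gives
$\dot H>0$ whenever $H=0$ at large $t$ and $a$. As $a$ is unbounded, there is a
late time with large $a$ and $H>0$, and afterwards $H$ stays positive. If
$\lambda\leq0$ and $\liminf a<\infty$, then $a$ has a sequence of local minima of
the kind excluded in Step 1(ii).

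Thus (\ref{riccati}) applies at all late times. If $\lambda<0$ it gives
$\dot H\leq2\lambda$, which is incompatible with $a\to\infty$. So $\lambda\geq0$.
For any small $\delta>0$, at late times $H$ decreases at a rate at least
$2\delta^2$ while $|H|\geq\sqrt\lambda+\delta$. Hence eventually
$H\leq\sqrt\lambda+\delta$. Moreover $H\leq-\sqrt\lambda-\delta$ cannot occur at
a late time, since $H$ would then remain negative. For $\lambda=0$ this proves
$H\to0$. For $\lambda>0$ we know that $H>0$, and $H$ increases at a rate at
least $2\delta^2$ while $H\leq\sqrt\lambda-\delta$. Hence $H\to\sqrt\lambda$.
\end{proof}

\subsubsection{De Sitter states and sudden singularities}

The curvature density parameter vanishes in a de Sitter limit. Nevertheless the
sign of $k$ decides whether that limit can be reached.

\begin{theorem}\label{th:ds}
Consider a solution with de Sitter fate, and put $z_*=\Delta_*/(9F_*H_*)$.
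\begin{enumerate}
\item[(a)] If $k=-1$, then $\gamma\Delta_*\geq0$.
\item[(b)] If $\Delta_*\neq0$, then
$H^2+k/a^2=H_*^2+\mu_{\rm eff}/(3F_*a^3)+o(a^{-3})$, and the solution is of one
of two types:
\begin{align}
\text{type 3:}\quad&\gamma\simeq z_*a^2,&&\dot F=O(a^{-5}),
&&\mu_{\rm eff}=\mu_m,\\
\text{type 2:}\quad&\gamma\to-k/z_*,&&\dot F\simeq kJa^{-3},
&&\mu_{\rm eff}=\mu_m-\frac{kJQ_*}{3H_*}.
\end{align}
For $k=+1$ it is of type 3 exactly when $\gamma\Delta_*>0$, and for $k=-1$
exactly when $|\gamma|>a$.
\item[(c)] If $\Delta_*\neq0$, all sufficiently close initial data have a de
Sitter fate of the same type. For either sign of $k$ both types occur, with $Q_*$
arbitrarily close to any value at which $V>0$ and $\Delta\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{E4}), $z=Z/a^3$ obeys
\begin{equation}\label{z}
\dot z+3Hz=\frac Q3+2H^2-\frac{2k}{a^2}.
\end{equation}
The right side tends to $\Delta_*/(3F_*)$ and $H\to H_*>0$, so $z\to z_*$. For
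$k=-1$ the function $z=(\beta+1/\beta)/a$ has the sign of $\gamma$, which proves
(a).

If $z_*\neq0$, then $\beta-k/\beta=az$ diverges. Thus $\beta\simeq z_*a$ or
$\beta\simeq-k/(z_*a)$, and the criteria for the type follow by inspecting the
sign and size of $\beta$. In the first case $\dot F$, $F-F_*$ and $S$ are
$O(a^{-5})$. In the second, $\dot F\simeq kJ/a^3$,
$F-F_*\simeq-kJ/(3H_*a^3)$ and $S\simeq-kJz_*/a^3$. Inserting these into
(\ref{E1}), with $d(V/F)/dF=(Q-V/F)/F$, gives (b).

For (c), fix $\bar Q$ with $\bar V>0$ and $\bar\Delta\neq0$. Let $\bar F$,
$\bar H$ and $\bar z$ be the corresponding de Sitter values, and let $J$ range
over a bounded set. Consider the region
\begin{equation}
U=\left\{a>a_1,\ H>0,\ |F-\bar F|<\delta,\ |z-\bar z|<|\bar z|/2\right\}.
\end{equation}
For large $a_1$, $|\beta-k/\beta|$ is large in $U$. Hence $|\beta|$ stays away
from $1$, $|\beta^2+k|\geq1/2$, and $|\dot F|+|S|\leq C/a^3$. Then (\ref{E1}) and
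(\ref{z}) give
\begin{equation}
H=\bar H+O(\delta+a_1^{-2}),\qquad
\dot z=-3H(z-\bar z)+O(\delta+a_1^{-2}).
\end{equation}
Choose $\delta$ small and then $a_1$ large. Neither $H$ nor $z$ can reach the
boundary of $U$, and the total change of $F$ in $U$ is at most
$C/a_1^3<\delta/2$. A solution that starts in $U$ with $|F-\bar F|<\delta/2$
therefore stays in $U$, and by Theorem~\ref{th:fates} its fate is de Sitter. Its
type is decided by the initial choice between the two real roots of
$\beta-k/\beta=az$, so both types occur. Finally, a given de Sitter solution with
$\Delta_*\neq0$ enters this open set of starting points for $\bar Q=Q_*$. By
continuous dependence on the data, so do its neighbors.
\end{proof}

The names of the types refer to the flat connection families. Setting $k=0$ in
(\ref{Q})--(\ref{conn}) gives the flat family $\Gamma_3$ of Ref.~\cite{Dutta},
and type 3 is the de Sitter point found in Ref.~\cite{Pal}. In type 2 the terms
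$k/\gamma$ survive although $k/a^2\to0$. The limiting equations are then those of
the flat family $\Gamma_2$, with connection function $-k/\gamma$, and the
connection contributes to the expansion like extra dust of either sign.

The next result shows that in open geometry de Sitter space never attracts all
expanding solutions.

\begin{theorem}\label{th:ss}
Let $k=-1$. For every $f$ there is a non-empty open set of expanding initial data
that end in a sudden singularity with $|\dot H|\propto(T-t)^{-1/2}$
asymptotically. These solutions have no continuation beyond $T$ in which
$\dot a$, $\gamma$ and $Q$ are continuous.
\end{theorem}

\begin{proof}
Let $s$ be the sign of $\beta$. From (\ref{E4}),
\begin{equation}\label{Y}
Y\equiv|Z|-2a^2=\frac{a^2(|\beta|-1)^2}{|\beta|}\geq0,\qquad
\dot Y=s\left[\frac{a^3Q}{3}+2a(\dot a-s)^2\right].
\end{equation}
Take a point with $\beta=-1$, with any $a>0$ and $Q\in I$, and with $H>0$ so
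large that the bracket is positive and (\ref{E1}) gives $J\neq0$. Near this
point $H$ is a continuous function of $(a,F,\beta,J)$ by (\ref{E1}), and we have
$\dot Y\leq-c$ and $|\dot F|\leq C/\sqrt Y$. Nearby data with $Y=Y_0>0$ thus
reach $Y=0$ within a time $Y_0/c$. They stay in the neighborhood, because $a$
changes by $O(Y_0)$ and $F$ by at most $C\int_0^{Y_0}dY/\sqrt Y=O(\sqrt{Y_0})$.

At $T$ the derivative $\dot Y$ has a negative limit, and
$|\beta^2-1|\simeq2\sqrt Y/a$. Hence $\dot F$ diverges like $(T-t)^{-1/2}$. So
does $\dot H$, by (\ref{E2}), since $\dot a-1/\beta\to\dot a_*+1>0$. A
continuation of the stated kind would make $Y$ negative, which is impossible for
real $\gamma$.
\end{proof}

This proof does not use $\mu_m>0$, so it also covers the vacuum system of
Ref.~\cite{Pal}. We now draw three consequences. The last two bear on the
inflationary and scaling states proposed in Ref.~\cite{Shabani}.

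\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item[(a)] Let $k=-1$, and let $V$ and $\Delta$ have no zeros in $I$. Then no
solution exists for all $t\in\mathbb R$ with $Q$ in a compact subset of $I$.
\item[(b)] If a solution emerges from $a=0$ with $\ddot a\geq0$, at a finite or
infinite past time, then $Q$ starts from an endpoint of $I$.
\item[(c)] Let $k=+1$ and $tH\to q\geq1$ as $t\to\infty$. Then
$\Omega^m=\mu_m/(3Fa^3H^2)$ tends to $0$ or to $\infty$, even if $Q_*$ is an
endpoint of $I$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By Theorem~\ref{th:fates}, both ends would be de Sitter.
Theorem~\ref{th:ds}(a) gives $\gamma\Delta>0$ in the future and, through
(\ref{reverse}), $\gamma\Delta<0$ in the past. But neither factor changes sign.

(b) Suppose that the past limit of $Q$ lies in $I$. For small $a$ we have
$0<\dot a\leq C$, so (\ref{E1}) gives $|S|\geq c/a^3$, that is,
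$|\beta|\leq C/a$. Then (\ref{E3}) gives $|dF/da|\geq c/a$, which is not
integrable at $a=0$.

(c) Here $a=t^{q+o(1)}$ and $|\dot F|\leq|J|/a^3$, so $F$ has a finite limit
$F_*\geq0$. If $F_*>0$, then $\Omega^m=t^{2-3q+o(1)}\to0$. If $F_*=0$, then
$F\leq|J|\int_t^\infty dt/a^3=t^{1-3q+o(1)}$, and $\Omega^m\geq t^{1+o(1)}$.
\end{proof}

Thus, whatever $f$ is, a closed Universe cannot address the coincidence problem
by approaching a power-law accelerating solution with constant non-zero
$\Omega^m$.

\subsubsection{Thermal history}

We next show that the standard sequence of epochs is realized by open sets of
solutions. Fix $Q_0\in I$ with $V_0>0$ and $\Delta_0\neq0$, and define the curved
$\Lambda$CDM expansion rate $H_\Lambda(a)>0$ by
\begin{equation}
3F_0\left(H_\Lambda^2+\frac k{a^2}\right)=\rho+\frac{V_0}{2}.
\end{equation}
For $k=+1$ we also assume
\begin{equation}\label{heavy}
\mu_m^2V_0>10F_0^3 .
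\end{equation}
In terms of the $\Lambda$CDM density parameters this reads
$|\Omega^k|^3<5.4\,(\Omega^m)^2\,\Omega^\Lambda$, which observations satisfy by a
wide margin. Minimization over $a$ shows that $\mu_m+V_0a^3/2-3F_0a$ is positive
if $\mu_m^2V_0>8F_0^3$, and that $\mu_m+V_0a^3-4F_0a$ is positive if
$\mu_m^2V_0>256F_0^3/27$. Both conditions follow from (\ref{heavy}). In
particular, for either sign of $k$,
\begin{equation}\label{comparable}
c\,(1+\rho)\leq H_\Lambda^2\leq C\,(1+\rho)\qquad\text{for all }a>0 .
\end{equation}

\begin{theorem}\label{th:history}
\leavevmode
\begin{enumerate}
\item[(a)] Let $k=\pm1$ and $\varepsilon>0$. There is a non-empty open set of
solutions that start from a Big Bang, have a de Sitter fate, and satisfy
$|H/H_\Lambda-1|<\varepsilon$ and $|F-F_0|<\varepsilon$ for all $0<a<\infty$.
\item[(b)] Let $k=+1$ and choose any $a_b>0$. For sufficiently small
$\beta_b\neq0$, the solution with $(a,H,Q,\beta)=(a_b,0,Q_0,\beta_b)$ at $t=0$
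exists for all $t\in\mathbb R$. It contracts from de Sitter space, bounces once,
and expands to de Sitter space. Uniformly in $t$, we have $F=F_0+O(\beta_b)$ and
\begin{equation}\label{bounce}
H^2=H_\Lambda^2(a)\left[1+O(\beta_b)\right]
-H_\Lambda^2(a_b)\left(\frac{a_b}{a}\right)^6 .
\end{equation}
These solutions are causally geodesically complete, and as $a_b$, $Q_0$ and
$\beta_b$ vary they fill an open set.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We may assume that $\varepsilon$ is small. Fix $J\neq0$, and let $s$ be the
sign of $\Delta_0$. At $a=1$ take $F=F_0$ and $\beta=sL$, with $L$ large and $H>0$
given by (\ref{E1}). Consider the maximal interval of $a$ around $1$ on which
\begin{equation}\label{boot}
|H/H_\Lambda-1|<\varepsilon,\qquad|F-F_0|<\varepsilon,\qquad|\beta|>2 .
\end{equation}
The constants below do not depend on $L$. On this interval
\begin{equation}
\frac{dZ}{da}=\frac{a^2}{H}\left(\frac Q3+2H^2-\frac{2k}{a^2}\right).
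\end{equation}
By (\ref{comparable}) this is bounded for bounded $a$, including $a\to0$. For
large $a$ the bracket is close to $\Delta_0/(3F_0)$, so that $s\,dZ/da\geq ca^2$.
Since $sZ(1)\geq L-1$, we obtain $sZ\geq c(L+a^3)$ for large $L$. Moreover
$|\beta|>2$ implies $|\beta|\geq|Z|/(2a^2)$. Therefore
\begin{equation}
|\beta|\geq cL^{1/3},\qquad
|S|\leq\frac{C}{La^2}\leq\frac{CH_\Lambda^2}{L},\qquad
\left|\frac{dF}{da}\right|\leq\frac{C}{HZ^2}\leq\frac{C}{(L+a^3)^2}.
\end{equation}
Thus $F-F_0=O(1/L)$, and (\ref{E1}) gives $H/H_\Lambda=1+O(1/L)$. For large $L$
all three inequalities (\ref{boot}) hold with a fixed margin. Over any compact
range of $a$ the solution also stays in a compact subset of (\ref{domain}). Hence
the interval is $(0,\infty)$. The integral $\int_0da/(aH)$ converges, so $a=0$
lies at a finite time, and the fate is de Sitter by Theorem~\ref{th:fates}. The
estimates are locally uniform in $F_0$ and $J$, so they hold for an open set of
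data.

(b) Equation (\ref{E1}) gives $S(0)=-2F_0H_\Lambda^2(a_b)$, so
$J=a_b^4\beta_bS(0)=O(\beta_b)$ and $|JZ(0)|\leq C$. The constants may now depend
on $a_b$, but not on $\beta_b$. Put $\Pi=Fa^2\dot a$. For $k=+1$ we have
$|a^2\beta\dot F|\leq|J|/(2a)$. Choose a small $\delta>0$. As long as
$|F-F_0|<\delta$ and $a>a_b/2$, Eqs.~(\ref{E5}) and (\ref{heavy}) give, for small
$\beta_b$,
\begin{equation}
\dot\Pi\geq\frac12\left(\mu_m+Va^3-4Fa\right)-\frac{|J|}{2a}\geq c\,(1+a^3).
\end{equation}
Thus $\Pi$ has the sign of $t$, and $a\geq a_b$. On each side of the bounce
$d\Pi^2/da=2Fa^2\dot\Pi\geq ca^5$, so $\Pi^2\geq c(a^6-a_b^6)$. Using
$dt=Fa^2da/\Pi$, we obtain
\begin{equation}\label{ints}
\left|\int_0^t\frac{dt}{a^3}\right|\leq C,\qquad
\left|\int_0^ta^3\,dt\right|\leq Ca(t)^3 .
\end{equation}
Since $|\dot F|\leq|J|/a^3$, it follows that $|F-F_0|\leq C|J|<\delta/2$. These
bounds therefore hold on the whole solution. We apply Theorem~\ref{th:fates} in
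both time directions. As $k=+1$, $a\geq a_b$, $V_*>0$ and $|\Pi|$ is increasing,
only the de Sitter case remains. An FLRW metric with $a\geq a_b>0$ on
$\mathbb R$ is timelike and null complete.

It remains to prove (\ref{bounce}). Gr\"onwall's inequality applied to
(\ref{B2}), together with (\ref{ints}), gives $|Z|\leq C(|Z(0)|+a^3)$. Inserting
this back into (\ref{B2}) and using $|JZ(0)|\leq C$ gives $|Z-Z(0)|\leq Ca^3$.
When $|\beta|\leq1$, the identity $S=-JZ/a^6+J\beta/a^4$ then yields
\begin{equation}\label{stiff}
S=-\frac{JZ(0)}{a^6}+O\!\left(\frac{J}{a^3}\right).
\end{equation}
When $|\beta|>1$, the values $Z$ and $Z(0)$ have opposite signs, so
$|Z(0)|\leq Ca^3$. Also $|S|\leq|J|/a^4$, and (\ref{stiff}) holds again. Finally
$-JZ(0)=a_b^6S(0)+O(J)$, and (\ref{E1}) gives (\ref{bounce}). The constants are
locally uniform in $a_b$ and $Q_0$, and the flow crosses $H=0$ transversally, so
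these solutions fill an open set.
\end{proof}

For $\mu_r>0$ and small $a_b$, part (b) describes a short accelerated stage
followed by the radiation, matter and dark-energy eras. Near the bounce the
connection acts as a stiff fluid of negative energy. This is a familiar bounce
mechanism \cite{Trautman}, and it agrees with the quintom-like form of the flat
$\Gamma_2$ equations \cite{quintom}. The role of curvature is global. The two de
Sitter ends have opposite signs of $Z$, so the solution must pass through
$|\gamma|=a$. A closed Universe does so smoothly, while an open one cannot.

In summary, both geometries can reproduce the $\Lambda$CDM expansion history to
any accuracy. However, when $V$ and $\Delta$ have no zeros, only closed geometry
admits solutions that are eternal in both directions with $Q$ confined to a
compact part of $I$.

\subsection{Application for $f(Q)=\eta|Q|^{n}$}

Let $n\neq0,1$, and let $I$ be the half-line on which $F=nf/Q>0$. Then
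\begin{equation}
V=(n-1)f,\qquad\Delta=(2n-1)f,\qquad\frac{V}{6F}=\frac{n-1}{6n}\,Q .
\end{equation}
The Minkowski-like fate is absent. If $(n-1)\eta<0$, every solution with
$Q_*\in I$ ends in finite time. If $(n-1)\eta>0$ and $n\neq1/2$,
Theorems~\ref{th:ds} and \ref{th:history} apply, and an open Universe can reach
de Sitter space only if $\gamma$ has the sign of $(2n-1)/(n-1)$.

In the rest of this section we take $\eta>0$ and $n>1$, so that $I=(0,\infty)$.
We can then decide the outcome from the initial data, with no assumption about
$Q_*$ and no smallness condition on $J$. A subscript $0$ now denotes initial
values.

\subsubsection{$k=-1$}

\begin{theorem}\label{th:open}
\leavevmode
\begin{enumerate}
\item[(a)] If $\gamma<0$, then throughout the future evolution
\begin{equation}\label{amax}
a\leq a_0\,\frac{1+|\beta_0|}{2\sqrt{|\beta_0|}},\qquad
\int_{t_0}^Ta\,dt\leq\frac{|Z_0|}{2}.
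\end{equation}
If $\gamma>0$, the same bounds hold towards the past. Hence every solution is
null geodesically incomplete.
\item[(b)] If $\gamma>0$, $\dot Q_0>0$ and $H_0\geq0$, the fate is de Sitter.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For $\gamma<0$ we have $Z\leq-2a^2$. Since $Q\geq0$, Eq.~(\ref{E4}) gives
$\dot Z\geq2a(\dot a^2+1)\geq\max(2a,4a\dot a)$. From $\dot Z\geq2a$ we get the
integral bound. From $\dot Z\geq4a\dot a$ we get
$Z_0-2a_0^2\leq Z-2a^2\leq-4a^2$, which is the bound on $a$. The case $\gamma>0$
follows from (\ref{reverse}). The affine parameter of a null geodesic is
proportional to $\int a\,dt$.

(b) Here $F$ and $Q$ increase, so $V/F\geq V_0/F_0$. As $\beta\dot F>0$,
Eq.~(\ref{E5}) gives
\begin{equation}\label{wald}
\dot H+3H^2+\frac{\dot F}{F}H\geq\frac{V_0}{2F_0}-\frac{2k}{a^2}.
\end{equation}
The right side is at least $c>0$, so $H>0$ for $t>t_0$. By (\ref{Y}) we have
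$Y\geq Y_0>0$. Using $(\beta+1)^2\geq4\beta$ we find
$(\beta^2-1)^2\geq4\beta^2Y_0/a^2$, and so
$|\beta^2-1|\geq\min(1/2,\sqrt{2Y_0}/a)$. Therefore $0<\dot F\leq C/a^2$.

If $T$ were finite, $Q_*$ would lie in $I$, with neither a Big Crunch nor a
sudden singularity. Thus $T=\infty$ by Theorem~\ref{th:fates}. Now (\ref{wald})
gives $\dot H\geq c-CH-3H^2$, so $H$ has a positive lower bound for
$t\geq t_0+1$. Then $\dot F$ is integrable and $Q_*\in I$, and
Theorem~\ref{th:fates} leaves only the de Sitter case.
\end{proof}

Part (a) uses only Eq.~(\ref{Q}) and $Q\geq0$. It therefore holds for any $f$ and
any matter content, with no energy condition. The incompleteness refers to the
region in which the metric and the connection both exist; the metric alone may be
extendible.

\subsubsection{$k=+1$}

In closed geometry the initial data must rule out a recollapse, as in Wald's
no-hair theorem \cite{Wald}.

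\begin{theorem}\label{th:closed}
Let $\dot Q_0>0$ and $H_0\geq0$. If $\gamma>0$ and $(n-1)Q_0a_0^2>4n$, the fate is
de Sitter of type 3. If $\gamma<0$ and $V_0>\rho_0+3p_0$, the fate is de Sitter
of type 2.
\end{theorem}

\begin{proof}
For $\gamma>0$ the inequality (\ref{wald}) holds, and by hypothesis its right
side is at least $c>0$ while $a\geq a_0$. For $\gamma<0$ we have
$-\dot F/\beta>0$, and while $a\geq a_0$ Eq.~(\ref{E2}) gives
\begin{equation}
\dot H+H^2+\frac{\dot F}{F}H\geq\frac{V_0-\rho_0-3p_0}{6F_0}>0 .
\end{equation}
In both cases $H>0$ for $t>t_0$, and $0<\dot F\leq J/a^3$ by (\ref{E3}). The last
paragraph of the proof of Theorem~\ref{th:open} now applies unchanged. The type
follows from Theorem~\ref{th:ds}(b), because $\Delta>0$.
\end{proof}

Hence a negative connection function, which confines an open Universe to the
finite size (\ref{amax}), is compatible with stable eternal acceleration in a
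closed one.

\section{Concluding remarks}\label{sec4}

We have analyzed non-flat $f(Q)$ cosmology globally, for arbitrary $f$ and with a
dynamical connection. The connection equation makes $Q$ monotonic for generic
data. Whenever its limit lies in the regular range of the theory, the Universe
has one of the five fates of Table~\ref{tab1}. This replaces the local
information of the critical-point analyses \cite{Shabani,Pal} by a statement
about entire solutions, including those that pass through $H=0$.

The de Sitter attractor and the thermal history found in those works are
recovered here as nonlinear results, and a second type of de Sitter state
appears. The generic attractors have $\gamma\propto a^2$ or constant $\gamma$, so
they lie outside the ansatz $\gamma\propto a$. The sign of the curvature also has
effects that do not fade as the Universe expands. An open Universe obeys the rule
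$\gamma(2Qf'-f)\geq0$ in any de Sitter limit, and in every model it meets a
sudden singularity for an open set of data. A closed Universe is free of these
singularities, and it can join a high-density bounce to the $\Lambda$CDM history.

The analysis has three limits. First, we have not classified the solutions for
which $Q$ tends to an endpoint of $I$. Their behavior depends on $f$, and only
Corollary~\ref{cor}(c) and Theorems~\ref{th:open} and \ref{th:closed} constrain
it. Second, the Minkowski-like and static fates are listed as the only remaining
alternatives, and we have not shown that they are realized with $J\neq0$. Third,
stability here means stability within homogeneous and isotropic solutions.
Inhomogeneous perturbations of flat $f(Q)$ cosmologies show strong coupling or
ghosts \cite{Gomes}, and their behavior on the curved backgrounds found here
requires a separate study.

\end{document}
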